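\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\D}{\overline{\partial}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Symmetric differentials on logarithmic pairs:\\ a proof without currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cadorel's curvature criterion for the bigness of $\Omega_X(\log D)$ and of $\Omega_X$. Earlier proofs rely on the volume estimates of Boucksom or Popovici for singular metrics. We construct the symmetric differentials directly, by solving a $\D$-equation with a smooth weight on an affine manifold. In a separate section, we recover Cadorel's effective bigness and nefness theorems for ball quotients by a test on curves.
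\end{abstract}

\section{Introduction}

Brunebarbe, Klingler and Totaro \cite{BKT13} showed that a compact K\"ahler manifold has big cotangent bundle if its bisectional curvature is non-positive and its holomorphic sectional curvature is negative at some point. This covers the compact quotients of bounded symmetric domains. Brunebarbe treated the non-compact ones by Hodge theory:

\begin{thm}[\cite{Bru18}] \label{thmsym}
The logarithmic cotangent bundle is big on every smooth projective toroidal compactification, with simple normal crossing boundary, of a torsion-free quotient of a bounded symmetric domain.
\end{thm}

Cadorel then found that two curvature bounds are enough for this conclusion. The purpose of this note is to simplify the proof of his main theorem, which reads as follows.

\begin{thm}[{\cite[Theorem 2]{Cad16}}] \label{thmmain}
Let $X$ be a complex projective manifold, $D\subset X$ a simple normal crossing divisor, and $h$ a smooth K\"ahler metric on $X\setminus D$. Suppose that
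\begin{enumerate}
\item the holomorphic sectional curvature of $h$ is at most $-A$, for a constant $A>0$;
\item the bisectional curvature of $h$ is non-positive.
\end{enumerate}
Then $\Omega_X(\log D)$ is big. If moreover $h$ is locally bounded on $T_X$, then $\Omega_X$ is big.
\end{thm}

The proof in \cite{Cad16} extends $h$ to a singular metric on the tautological line bundle, and applies Boucksom's volume formula \cite{Bou02} to its curvature current. Most of the difficulty lies in that formula, which depends on the regularization of closed positive currents and on holomorphic Morse inequalities. The later treatments known to us keep this ingredient. Brunebarbe and Cadorel \cite{BC20} use Popovici's extension of it \cite{Pop08}, which lets them handle non-projective manifolds as well, and Rapion \cite{Rap26} again uses Boucksom's theorem.

We extend the sections across the boundary instead of the metric. Fix a point where the curvature of the tautological bundle is positive, and delete an ample divisor containing both this point and the boundary. What remains is affine, and a weight with a logarithmic pole at the point is smooth there. The classical $L^2$ existence theorem then gives sections with prescribed jets. They extend because they are square integrable, and we conclude by counting the jets. No current, volume formula, Morse inequality or multiplier ideal is involved. The same proof gives the non-K\"ahler version \cite[Theorem 6]{Cad16}.

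The ingredients are classical, and our contribution is this shorter route through them. Prescribing jets by a logarithmic pole is the method of H\"ormander and Bombieri \cite{Hor65,Bom70}, in the form given by Demailly \cite{Dem92}. Wong \cite{Won18} used $L^2$ estimates to construct symmetric differentials on ball quotients with large injectivity radius and deep cusps. From \cite{Cad16} we keep the use of the Ahlfors--Schwarz lemma at the boundary. From \cite{BKT13} we keep the choice of a direction of maximal holomorphic sectional curvature, a device going back to Berger. Both steps are proved below.

\medskip

The article \cite{Cad16} also contains effective results on the toroidal compactification $(\Xb,D)$ of a quotient $X=\mathbb B^n/\Gamma$. Here $n\geq 2$, and $\Gamma$ is a torsion-free lattice whose parabolic elements are unipotent. These results do not need the volume formula either.

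\begin{thm}[{\cite[Theorem 3]{Cad16}}] \label{thmlognef}
For every such quotient, $\Omega_{\Xb}(\log D)$ is nef.
\end{thm}

\begin{thm}[{cf. \cite[Theorems 4 and 5, Corollary 1]{Cad16}}] \label{thmball}
Let $X\to X'$ be a finite \'etale cover of such quotients, ramified to order at least $l$ along each component of $D$. Suppose that $l\geq 7$, or that $n\geq 3$ and $l\geq n+2$. Then:
\begin{enumerate}[(i)]
\item every resolution of a positive-dimensional subvariety of $\Xb$ not contained in $D$ has big cotangent bundle and is of general type;
\item $\Omega_{\Xb}$ is nef;
\item if $f:V\to\Xb$ is an immersion of a compact manifold with $f(V)\not\subset D$, then $\Omega_V$ is ample modulo $f^{-1}(D)$.
\end{enumerate}
\end{thm}

The hypothesis includes the case $n=4$, $l\geq 6$ of \cite{Cad16}. As in that article, the numerical input is the positivity of combinations of $K_{\Xb}$ and $D$, due to Bakker--Tsimerman \cite{BT18} and Di Cerbo--Di Cerbo \cite{DD17}. We pass through the ampleness of $\Omega_{\Xb}(\log D)\otimes\OO(-D)$. This idea is due to Memariansorkhabi \cite{Mem22}, who proved that ampleness under a condition on the depth of the cusps. Theorems \ref{thmlognef} and \ref{thmball} are proved in Section \ref{sectball}, which plays no part in the proof of Theorem \ref{thmmain}.

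\section{Hermitian metrics and $L^2$ estimates}

\subsection{Curvature conventions}

If a metric $g$ on a line bundle has local weight $\varphi$, that is, $|e|_g^2=e^{-\varphi}$ for a holomorphic frame $e$, its curvature form is $\Theta(g)=i\partial\D\varphi$.

Let $h$ be a hermitian metric on a tangent bundle, with Chern curvature tensor $R$, and let $z$ be coordinates centered at a point $x$. There is a holomorphic frame $(e_j)$, said to be \emph{normal} at $x$, in which
\begin{equation} \label{eqnormal}
\Big|\sum_j v_je_j(z)\Big|_h^2=|v|^2-R(z,\bar z,v,\bar v)+O(|z|^3|v|^2);
\end{equation}
see \cite[Chapter V, \S 12]{Dem12}. For unit vectors $\xi$ and $v$, the bisectional curvature is $R(\xi,\bar\xi,v,\bar v)$, and the holomorphic sectional curvature is $R(v,\bar v,v,\bar v)$. If $h$ is K\"ahler, $R$ is symmetric in its two unbarred arguments and in its two barred arguments.

\medskip

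\textbf{Terminology.} Manifolds are connected. For a vector bundle $E$ on a projective manifold, $\PP(E)$ is the bundle of lines in $E$, and $\OO(1)$ is the dual of its tautological subbundle. A line bundle $L$ on a projective manifold of dimension $N$ is \emph{big} if $h^0(L^m)\geq cm^N$ for some $c>0$ and all large $m$. The bundle $E^*$ is big, nef or ample if $\OO(1)$ is. It is \emph{ample modulo} a subset of the base if some $\OO(m)$, $m>0$, embeds the part of $\PP(E)$ lying over the complement of that subset.

\subsection{Three classical results}

We will use the following textbook statements.

\begin{prop}[Ahlfors--Schwarz lemma, see {\cite[Lemma 3.2]{Dem97}}] \label{propAS}
Let $(M,h)$ be a hermitian manifold with holomorphic sectional curvature at most $-A<0$. Every holomorphic map $f$ from the unit disk to $M$ satisfies $|f'(0)|_h^2\leq 2/A$.
\end{prop}

\begin{prop}[H\"ormander, Andreotti--Vesentini, see {\cite[Th\'eor\`eme 4.1]{Dem82}}] \label{propH}
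Let $U$ be a Stein manifold of dimension $N$, with a K\"ahler form $\omega$, complete or not. Let $F$ be a line bundle on $U$ with a smooth metric of curvature $\geq\omega$. Every smooth, $\D$-closed, square integrable $F$-valued $(N,1)$-form equals $\D u$ for some smooth, square integrable section $u$ of $K_U\otimes F$.
\end{prop}

\begin{prop}[Removable singularities, see {\cite[Lemme 6.9]{Dem82}}] \label{propext}
Let $Z$ be a proper analytic subset of a complex manifold $M$. A holomorphic function on $M\setminus Z$ which lies in $L^2_{loc}(M)$ extends holomorphically to $M$.
\end{prop}

\section{Bigness of the logarithmic and standard cotangent bundles}

We will prove the criterion in its hermitian form.

\begin{thm}[{\cite[Theorem 6]{Cad16}}] \label{thmherm}
Both conclusions of Theorem \ref{thmmain} hold if the K\"ahler assumption is replaced by the following one:
\begin{enumerate}
\setcounter{enumi}{2}
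\item there are a point $x_0\in X\setminus D$ and a unit vector $v_0\in T_{x_0}X$ such that $R(\xi,\bar\xi,v_0,\bar v_0)<0$ for all non-zero $\xi\in T_{x_0}X$.
\end{enumerate}
\end{thm}

\subsection{Sections with prescribed jets}

The global part of the argument concerns a line bundle. The next statement is the case of Boucksom's theorem that we need, and we prove it directly.

\begin{prop} \label{propbig}
Let $L$ be a line bundle on a projective manifold $Y$ of dimension $N\geq1$, and let $Z\subsetneq Y$ be a closed algebraic subset. Let $g$ be a smooth metric on $L|_{Y\setminus Z}$ such that
\begin{enumerate}[(a)]
\item $g\geq g_0$ for some metric $g_0$ on $L$ which is smooth on all of $Y$;
\item $\Theta(g)\geq0$ on $Y\setminus Z$, and $\Theta(g)>0$ at some point $y\in Y\setminus Z$.
\end{enumerate}
Then $L$ is big.
\end{prop}

\begin{proof}
Choose a smooth hypersurface $S\subset Y$ such that $G=\OO(S)\otimes K_Y^{-1}$ is ample, and a smooth metric $k$ on $G$ whose curvature $\omega$ is a K\"ahler form. Let $U$ be the complement of an ample divisor containing $Z\cup\{y\}$. It is affine, hence Stein.

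\smallskip
\emph{The weight.} Take a coordinate ball $B=\{|z|<1\}\subset Y\setminus Z$, centered at $y$, on which $\Theta(g)>0$ and on which $L$ and $\OO(S)$ are trivialized. Let $\chi:Y\to[0,1]$ be smooth, compactly supported in $B$, and equal to $1$ near $y$. The function $\psi=\chi\log|z|^2$ is smooth and non-positive on $Y\setminus\{y\}$. It satisfies $i\partial\D\psi\geq0$ outside the compact set $\operatorname{supp}d\chi\subset B\setminus\{y\}$. By (b), there is therefore an integer $a\geq1$ such that
$$
a\,\Theta(g)+i\partial\D\psi\geq0\quad\text{on }U.
$$
Let $m\geq aN$ and $q=\lfloor m/a\rfloor$. On $U$, the metric $g^mk\,e^{-q\psi}$ of $L^m\otimes G$ is smooth, with curvature $\geq\omega$.

\smallskip
\emph{The sections.} Let $P(z)$ be a polynomial, and view $\chi P$ as a smooth section of $K_Y\otimes L^m\otimes G=L^m(S)$. The form $\D(\chi P)$ vanishes outside $\operatorname{supp}d\chi$, and $g$ and $\psi$ are smooth near this compact set. So the form is square integrable on $U$, and Proposition \ref{propH} gives a section $u$ on $U$ with
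\begin{equation} \label{equ}
\D u=\D(\chi P),\qquad \int_U|u|^2_{g^mk}\,e^{-q\psi}\,dV_\omega<\infty.
\end{equation}
The section $s=\chi P-u$ is holomorphic on $U$. Since $g\geq g_0$ and $\psi\leq0$, it is square integrable for a metric which is smooth on $Y$. By Proposition \ref{propext}, it extends to an element of $H^0(Y,L^m(S))$.

Near $y$, the function $P-s$ is holomorphic, and $|P-s|^2|z|^{-2q}$ is integrable by \eqref{equ}. Distinct monomials are orthogonal on the spheres $|z|=r$, and $|z^\alpha|^2|z|^{-2q}$ is integrable at $0$ only if $|\alpha|>q-N$. Hence $s$ and $P$ have the same jet of order $q-N$ at $y$.

\smallskip
\emph{The count.} These jets form a space of dimension $\binom qN$, and $P$ was arbitrary. Thus $h^0(Y,L^m(S))\geq\binom qN$. The sections of $L^m(S)$ vanishing on $S$ are the sections of $L^m$. Since $\dim S=N-1$, we get
$$
h^0(Y,L^m)\;\geq\;\binom qN-h^0\big(S,L^m(S)|_S\big)\;=\;\frac{m^N}{a^N N!}+O(m^{N-1}).
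$$
So $L$ is big.
\end{proof}

\subsection{Negatively curved metrics on the tangent bundle}

\begin{proof}[Proof of Theorem \ref{thmherm}]
Let $n=\dim X$. We first check that $h$ is locally bounded on $T_X(-\log D)$. Around a point of $D$, take a coordinate polydisk of radius $3$ in which $D=\{z_1\cdots z_r=0\}$. If $z\notin D$ and all $|z_j|$ and $|c_j|$ are at most $1$, the map
$$
t\longmapsto\big(z_1e^{c_1t},\dots,z_re^{c_rt},\;z_{r+1}+c_{r+1}t,\dots,z_n+c_nt\big)
$$
sends the unit disk into $X\setminus D$. Proposition \ref{propAS} gives the required bound:
$$
\Big|\sum_{j\leq r}c_j\,z_j\frac{\partial}{\partial z_j}+\sum_{j>r}c_j\frac{\partial}{\partial z_j}\Big|_h^2\leq\frac2A.
$$

Now put $E=T_X(-\log D)$ for the first conclusion, and $E=T_X$ for the second. In both cases $h$ is locally bounded on $E$. As $X$ is compact, $h\leq h_0$ for some smooth metric $h_0$ on $E$. Let $p:Y=\PP(E)\to X$ be the projection, $L=\OO(1)$ and $Z=p^{-1}(D)$. Restricting $h$ and $h_0$ to $\OO(-1)$ and dualizing, we obtain metrics $g\geq g_0$ on $L$. This is condition (a) of Proposition \ref{propbig}.

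Let $v$ be a unit vector at $x\notin D$, and choose a frame normal at $x$ with $e_1(x)=v$. Near $(x,[v])$, the bundle $\OO(-1)$ is generated by $e_1+\sum_{j\geq2}\zeta_je_j$, where $(z,\zeta)$ are coordinates on $Y$. By \eqref{eqnormal}, the weight of $g$ is
$$
\log\Big|e_1+\sum_{j\geq2}\zeta_je_j\Big|_h^2=|\zeta|^2-R(z,\bar z,v,\bar v)+O\big(|(z,\zeta)|^3\big).
$$
So $\Theta(g)\geq0$ by hypothesis 2, and $\Theta(g)>0$ at $(x_0,[v_0])$ by hypothesis 3. This is condition (b), and $L$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
It remains to check hypothesis 3 when $h$ is K\"ahler (compare \cite[Lemma 1.4]{BKT13}). Fix $x_0\notin D$. Let $-b<0$ be the maximum of the holomorphic sectional curvature at $x_0$, attained at a unit vector $v_0$. Given $\xi\neq0$, put $v_t=v_0+t\xi$ for $t\in\mathbb C$. The function $Q(t)=R(v_t,\bar v_t,v_t,\bar v_t)+b|v_t|^4$ is non-positive and vanishes at $0$. Using the K\"ahler symmetries of $R$, we get
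$$
0\;\geq\;\frac{\partial^2Q}{\partial t\,\partial\bar t}(0)\;=\;4R(\xi,\bar\xi,v_0,\bar v_0)+2b\big(|\xi|^2+|\langle\xi,v_0\rangle|^2\big).
$$
Hence $R(\xi,\bar\xi,v_0,\bar v_0)<0$.
\end{proof}

Theorem \ref{thmsym} follows as in \cite{Cad16}: the Bergman metric of a bounded symmetric domain is K\"ahler, satisfies hypotheses 1 and 2, and descends to the quotient.

\section{Nefness and bigness on compactified ball quotients} \label{sectball}

\subsection{The boundary and the Bergman metric}

Let $(\Xb,D)$ be as in Theorem \ref{thmlognef}, and put $\Lambda=K_{\Xb}+D$. We recall the following from \cite{Mok12} (see also \cite[\S2]{BT18}). The manifold $\Xb$ is projective, $D$ is a disjoint union of abelian varieties, and $\OO(-D)|_D$ is ample. By adjunction, $\Lambda|_D$ is trivial.

At a cusp, identify the ball with the domain $\{\rho>0\}$, where $\rho=\operatorname{Im}z_n-|z'|^2$. For some $\tau>0$, the functions $z'$ and $w=e^{2i\pi z_n/\tau}$ are local coordinates on $\Xb$ in which $D=\{w=0\}$. Thus $\rho\to+\infty$ along $D$, and the fields $\partial/\partial z_j$ form a local frame of $T_{\Xb}(-\log D)$. We normalize the Bergman metric $h$ to have potential $-\log\rho$. In this frame,
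\begin{equation} \label{eqcusp}
|v|_h^2=\frac{|v'|^2}{\rho}+\frac{|\partial\rho(v)|^2}{\rho^2},\qquad \det h=\frac1{4\rho^{n+1}}.
\end{equation}

We also need two known results on divisors.

\begin{prop} \label{propslope}
The divisor $\Lambda-tD$ is ample for $0<t<\frac{n+1}{2\pi}$ \emph{\cite[Theorem A]{BT18}}. If $n\geq3$, the divisor $\Lambda-D=K_{\Xb}$ is nef \emph{\cite[Theorem 1.1]{DD17}}.
\end{prop}

\subsection{A nef twist of the logarithmic cotangent bundle}

We use $\mathbb Q$-twisted bundles as in \cite[\S6.2]{Laz04}. Recall that a nef one remains nef when twisted by a nef class, and becomes ample when twisted by an ample class. The twist below is familiar from Simpson's uniformizing Hodge bundle \cite{Sim88}, and the curvature comparison behind it appears in \cite{Cad16,Mem22}.

\begin{prop} \label{proptwist}
The twisted bundle $\Omega_{\Xb}(\log D)\big\langle-\frac1{n+1}\Lambda\big\rangle$ is nef.
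\end{prop}

\begin{proof}
Let $p:\PP(T_{\Xb}(-\log D))\to\Xb$ be the projection. We must show that $M=\OO(1)-\frac1{n+1}p^*\Lambda$ has non-negative degree on every irreducible curve $C$. If $p(C)\subset D$, this holds because $\Lambda|_D$ is trivial and $\Omega_{\Xb}(\log D)|_D$ is an extension of the trivial bundles $\OO_D$ and $\Omega_D$.

Suppose that $p(C)\not\subset D$. Over $X$, the metric $h$ induces a metric on $M$ with weights
$$
\varphi=\log|v|_h^2-\tfrac1{n+1}\log\det h,
$$
where $v$ is a local generator of $\OO(-1)$. These weights are plurisubharmonic. Indeed, by homogeneity it is enough to compute at the center of $\mathbb B^n$ and at $\zeta=0$, with $v=(1,\zeta)$. In the standard coordinates $x$ of the ball,
$$
\varphi=\log\Big(|v|^2+\frac{|\langle v,x\rangle|^2}{1-|x|^2}\Big)=|\zeta|^2+|x_1|^2+O\big(|(x,\zeta)|^3\big).
$$
Near a point of $p^{-1}(D)$, formula \eqref{eqcusp} gives $\varphi=\log\big(|v'|^2+|\partial\rho(v)|^2/\rho\big)+\text{constant}$, which is bounded above. On the normalization of $C$, the weights therefore extend as subharmonic functions across the finitely many points lying over $D$. The degree $M\cdot C$ is the total mass of the measure $\frac{i}{2\pi}\partial\D\varphi$, so it is non-negative.
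\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlognef}]
Letting $t\to0$ in Proposition \ref{propslope} shows that $\Lambda$ is nef. Now twist the bundle of Proposition \ref{proptwist} by $\frac1{n+1}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmball}]
The cover extends to a finite morphism $\sigma:\Xb\to\overline{X'}$, of the form $(z',w)\mapsto(z',w^e)$ near $D$, with $e\geq l$. Hence $\sigma^*\Lambda'=\Lambda$ and $\sigma^*D'\geq lD$, where primes refer to $X'$. Put $t=\frac{n+1}{2\pi}$ if $l\geq7$, and $t=1$ otherwise. Then $tl>n+1$, and $\Lambda'-tD'$ is nef by Proposition \ref{propslope}. The divisor
$$
\Lambda-tlD=\sigma^*(\Lambda'-tD')+t(\sigma^*D'-lD)
$$
is nef: use the right-hand side for curves not contained in $D$, and the left-hand side for curves in $D$. Since $\Lambda-\varepsilon D$ is ample for small $\varepsilon>0$, the divisor $\Lambda-(n+1)D$ is ample by convexity. Twisting the bundle of Proposition \ref{proptwist} by $\frac1{n+1}\Lambda-D$, we find that
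$$
F=\Omega_{\Xb}(\log D)\otimes\OO(-D)
$$
is ample. It is a subsheaf of $\Omega_{\Xb}$, equal to it over $X$.

(i) Let $f:V\to\Xb$ be the resolution, and $V^\circ\subset V$ a dense Zariski open set which $f$ embeds in $X$. For large $m$, the sections of $S^mF$ embed $\PP(F^*)$. They pull back to sections of $S^m\Omega_V$ which embed $\PP(T_{V^\circ})$, so $\Omega_V$ is big. Next, let $d=\dim V$ and let $H$ be an ample line bundle on $\Xb$. As $\bigwedge^dF$ is ample, $S^m(\bigwedge^dF)\otimes H^{-1}$ is globally generated for large $m$. Pulling back gives a non-zero section of $K_V^m\otimes f^*H^{-1}$. Since $f^*H$ is big, so is $K_V$.

(ii) Let $\nu:C\to\Xb$ be a non-constant map from a smooth projective curve, and $Q$ a quotient line bundle of $\nu^*\Omega_{\Xb}$. We need $\deg Q\geq0$. If $\nu(C)\not\subset D$, this holds because the ample bundle $\nu^*F$ maps non-trivially to $Q$. Otherwise it holds because $\Omega_{\Xb}|_D$ is an extension of the nef bundles $\Omega_D$ and $\OO(-D)|_D$.

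(iii) The map $f$ is finite, so $f^*F$ is ample, and $f^*F\to\Omega_V$ is surjective outside $f^{-1}(D)$. For large $m$, the sections of $S^mf^*F$ therefore give sections of $S^m\Omega_V$ which embed the part of $\PP(T_V)$ lying over $V\setminus f^{-1}(D)$.
\end{proof}

\end{document}
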